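\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathsf{SL}}

\title{On regular $\Z^2$ subgroups of $\SL_3(\R)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Douba and Tsouvalas proved that a $\Z^2$ subgroup of $\SL_3(\R)$ is {\em regular} (or {\em divergent}) exactly when it is a lattice in a minimal horospherical subgroup. We give a short proof, based on the observation that the linear span of a regular $\Z^2$ is a three-dimensional algebra with no element of rank two. One further matrix identity shows that no regular subgroup is isomorphic to $\Z^2*\Z$, and that no Zariski-dense regular subgroup contains $\Z^2$. These two facts were previously deduced from an arithmeticity theorem of Oh.
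\end{abstract}

\maketitle

\section{Introduction}

The results reproved in this note grew out of a problem posed by M. Kapovich.

\begin{question}[{\cite[Prob.~3.3]{KDK}}]\label{kapovich}
Does $\Z^2*\Z$ embed in $\SL_3(\Z)$?
\end{question}

See Dey--Hurtado \cite{DH} for constraints on such an embedding, and Douba--Kubrak--Tsouvalas \cite{DKT} for a positive answer with $\mathbb{F}_q[t]$ in place of $\Z$. Douba and Tsouvalas \cite{DT} excluded the embeddings that are {\em regular} in the sense of Kapovich--Leeb--Porti \cite{KLP}, or {\em divergent} in that of Guichard--Wienhard \cite{GW}, meaning that the ratio of the two largest singular values tends to infinity along the group.

\begin{theorem}[{\cite[Thm.~1.2]{DT}}]\label{noregular}
No regular subgroup of $\SL_3(\R)$ is isomorphic to $\Z^2*\Z$.
\end{theorem}

The heart of their paper is the following classification. Here a {\em minimal horospherical} subgroup is the unipotent radical of the stabilizer of a line or of a plane in $\R^3$.

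\begin{theorem}[{\cite[Thm.~1.3]{DT}}]\label{horo}
Let $\rho:\Z^2\to\SL_3(\R)$ be a representation. Then $\rho$ is regular if and only if its image is a lattice in some minimal horospherical subgroup.
\end{theorem}

The only earlier proof that we know is the one in \cite{DT}. It first goes through the possible Jordan forms to show that the image is unipotent. It then computes the entries of $\rho(x^ny^m)$ for generators $x,y$, and excludes the remaining unwanted groups by estimating singular values along an explicit sequence of exponents $(n,m)$ that follows a parabola.

We work instead with the algebra $A$ spanned by $\rho(\Z^2)$. Counting dimensions shows that $\rho(\Z^2)$ is cocompact in $A\cap\SL_3(\R)$. Regularity then forbids {\em every} element of $A$ to have rank $2$, and this determines $A$. No Jordan forms or special sequences of exponents are needed.

To pass from Theorem \ref{horo} to Theorem \ref{noregular}, Douba and Tsouvalas use Oh's work on the arithmeticity of discrete groups containing horospherical lattices (see \cite{Oh}, and \cite{BM} for the general case), the Zariski-density of any discrete $\Z^2*\Z$, and Kazhdan's property (T). We replace all three by the next proposition, whose proof amounts to multiplying two matrices.

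\begin{proposition}\label{normal}
If a regular subgroup $\Gamma<\SL_3(\R)$ contains a lattice $F$ of a minimal horospherical subgroup $U$, then $\Gamma$ normalizes $U$.
\end{proposition}

Theorem \ref{noregular} follows at once. Suppose that $F*\langle\gamma\rangle$ is regular, with $F\cong\Z^2$ and $\gamma$ of infinite order. By Theorem \ref{horo} and Proposition \ref{normal}, the groups $F$ and $\gamma F\gamma^{-1}$ lie in the same abelian group $U$. But they do not commute in the free product. Since the normalizer of $U$ is the stabilizer of a line or a plane, we also recover the following.

\begin{corollary}[{\cite[Cor.~1.4]{DT}}]\label{noz2}
A regular subgroup of $\SL_3(\R)$ that contains $\Z^2$ is not Zariski-dense.
\end{corollary}

In fact such a subgroup is virtually $\Z^2$; see Remark \ref{virtually}. We do not reprove the arithmeticity statement of \cite{DT}, which concerns discrete groups that need not be regular and for which Oh's work is still required.

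The two lemmas of Section \ref{prelim} are not new, and are proved for completeness. The first is a form of the standard description of regularity by rank-one limits (see \cite[Ex.~2.1]{DT}), and a limit of rank $2$ already serves as the obstruction in one case of \cite[\S3, Claim~1]{DT}. The second is a special case of a theorem of Schur \cite{Schur}. Viewing an abelian group as a lattice in the norm-one group of an algebra is familiar from Dirichlet's unit theorem.

\section{Preliminaries}\label{prelim}

We write $\sigma_1(M)\geq\sigma_2(M)\geq\sigma_3(M)\geq0$ for the singular values of a matrix $M\in\mathsf{M}_3(\R)$. They are continuous in $M$, the first is the operator norm, and the number of nonzero ones is the rank.

A representation $\rho:\Gamma\to\SL_3(\R)$ is {\em regular} if
$$\frac{\sigma_1(\rho(\gamma_n))}{\sigma_2(\rho(\gamma_n))}\longrightarrow\infty$$
for each sequence $(\gamma_n)$ that leaves every finite subset of $\Gamma$. As $\sigma_1/\sigma_2$ is bounded on compact subsets of $\SL_3(\R)$, the kernel of such a representation is finite and its image is discrete. A subgroup is {\em regular} if its inclusion is. This property is preserved by passing to subgroups and by transposition.

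The minimal horospherical subgroups of $\SL_3(\R)$ are the groups
$$U_v=\{I+v\varphi \ :\ \varphi \text{ a row vector with } \varphi v=0\}\cong\R^2,$$
where $v$ is a nonzero column vector, together with their transposes. Note that $U_v$ depends only on the line $\R v$, and that $gU_vg^{-1}=U_{gv}$.

\begin{lemma}\label{rank}
Let $\Gamma<\SL_3(\R)$ be regular and let $C\subset\SL_3(\R)$ be compact. Then no matrix of rank $2$ is a limit of real multiples of elements of $C\Gamma C$.
\end{lemma}

\begin{proof}
Suppose that $t_nc_n\gamma_nc_n'$ converges to a matrix of rank $2$, where $t_n\in\R$, $c_n,c_n'\in C$ and $\gamma_n\in\Gamma$. Along a subsequence, $c_n$ and $c_n'$ converge, so $t_n\gamma_n$ converges to a matrix $M$ of rank $2$. Since $t_n^3\to\det M=0$ and $M\neq0$, we have $\sigma_1(\gamma_n)\to\infty$. Yet $\sigma_1(\gamma_n)/\sigma_2(\gamma_n)\to\sigma_1(M)/\sigma_2(M)<\infty$, contrary to regularity.
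\end{proof}

\begin{lemma}[Schur]\label{schur}
A commutative subalgebra of $\mathsf{M}_3(\R)$ has dimension at most $3$.
\end{lemma}

\begin{proof}
We may complexify. If some element has a simple eigenvalue, its generalized eigenspaces split $\C^3$ into a line and a plane invariant under the algebra. A nonscalar $2\times2$ matrix has a two-dimensional centralizer, so the dimension is at most $1+2$. Otherwise each element has only one eigenvalue, and simultaneous triangularization embeds our algebra in that of upper triangular matrices with constant diagonal. The latter has dimension $4$ and is not commutative.
\end{proof}

\section{Proof of Theorem \ref{horo}}

\begin{proof}[Proof of Theorem \ref{horo}]
Let $\rho$ be regular, so that $\Gamma:=\rho(\Z^2)$ is discrete and isomorphic to $\Z^2$. The real linear span $A$ of $\Gamma$ is a commutative algebra containing $I$. Set
$$H:=A\cap\SL_3(\R).$$
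By Cayley--Hamilton, $H$ is closed under inversion, so it is an abelian real algebraic group. Like every real algebraic set, it has finitely many connected components \cite{Whitney}. Its Lie algebra $\mathfrak{h}$ consists of the traceless elements of $A$, so $\dim\mathfrak{h}=\dim A-1\leq2$ by Lemma \ref{schur}.
\medskip

\noindent{\em Claim 1. We have $\dim A=3$, and $H/\Gamma$ is compact.}

\begin{proof}[Proof of Claim 1]
As $H$ is abelian, $\exp$ is a covering homomorphism from $\mathfrak{h}$ onto the identity component $H^\circ$. Thus $\exp^{-1}(\Gamma)$ is a discrete subgroup of $\mathfrak{h}$ that surjects onto $\Gamma\cap H^\circ\cong\Z^2$. This forces $\mathfrak{h}$ to have dimension $2$ and $\exp^{-1}(\Gamma)$ to be a lattice in it. Hence $H^\circ/(\Gamma\cap H^\circ)$ is compact, and so is $H/\Gamma$.
\end{proof}

\noindent{\em Claim 2. No element of $A$ has rank $2$.}

\begin{proof}[Proof of Claim 2]
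Any $X\in A$ is the limit of the matrices $X+\frac1nI\in A$. For large $n$ these are invertible, hence real multiples of elements of $H$ (divide by the real cube root of the determinant). By Claim 1 we have $H\subset C\Gamma C$ for some compact $C$, so Lemma \ref{rank} applies.
\end{proof}

\noindent{\em Completing the proof of Theorem \ref{horo}.} Choose a basis $I,X,Y$ of $A$. Every real $3\times3$ matrix has a real eigenvalue, so after subtracting multiples of $I$ we may take $X$ and $Y$ to be singular. By Claim 2, both have rank $1$. They share their image or their kernel, since otherwise $X+Y$ would have rank $2$. Transposing $\Gamma$ if necessary, we may therefore write
$$X=v\varphi,\qquad Y=v\psi,$$
with $v$ a nonzero column vector and $\varphi,\psi$ linearly independent row vectors. The relation $XY=YX$ reads $(\varphi v)\,v\psi=(\psi v)\,v\varphi$, which gives $\varphi v=\psi v=0$. So $A$ consists of the matrices $tI+v\eta$ with $t\in\R$ and $\eta v=0$. Such a matrix has determinant $t^3$, because $v\eta$ is nilpotent. Hence $H=U_v$, and $\Gamma$ is a lattice in $U_v$ by Claim 1.

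Conversely, let $\rho(\Z^2)$ be a lattice in a minimal horospherical subgroup $U\cong\R^2$. Then $\rho$ is injective with discrete image, so $\sigma_1(\rho(\gamma))\to\infty$ as $\gamma\to\infty$ in $\Z^2$. Each $g\in U$ fixes a plane pointwise, so $\sigma_2(g)\leq1$ by the min-max principle. Thus $\rho$ is regular.
\end{proof}

\section{Proof of Proposition \ref{normal}}

\begin{proof}[Proof of Proposition \ref{normal}]
After transposing, we may assume that $U=U_v$. Choose a compact set $C\subset U$ with $U=CF=FC$. Then $U\Gamma U\subset C\Gamma C$, so by Lemma \ref{rank},
\begin{equation}\label{star}
\text{no matrix of rank $2$ is a limit of real multiples of elements of $U\Gamma U$.}
\end{equation}
Suppose that some $\gamma\in\Gamma$ does not normalize $U$. Then $v$ and $\gamma v$ are linearly independent. In a basis of $\R^3$ that begins with these two vectors, consider
$$g_n:=\begin{pmatrix}1&n&-n^2\\0&1&0\\0&0&1\end{pmatrix}
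\begin{pmatrix}1&0&0\\0&1&n\\0&0&1\end{pmatrix}
=\begin{pmatrix}1&n&0\\0&1&n\\0&0&1\end{pmatrix}.$$
The first factor lies in $U$ and the second in $U_{\gamma v}=\gamma U\gamma^{-1}$, so $g_n\gamma\in U\gamma U$. But $\frac1ng_n$, and with it $\frac1ng_n\gamma$, converges to a matrix of rank $2$. This contradicts \eqref{star}.
\end{proof}

\begin{rmk}\label{virtually}
Although we do not need it, \eqref{star} also shows that $F$ has finite index in $\Gamma$. In a basis beginning with $v$, each $\gamma\in\Gamma$ has the block form $\left(\begin{smallmatrix}\lambda&*\\0&B\end{smallmatrix}\right)$, and the coset $U\gamma$ consists of all such matrices with the same $\lambda$ and $B$. Conjugation by $\gamma$ acts on $U\cong\R^2$ with determinant $\lambda^2/\det B=\lambda^3$ and preserves the lattice $\Gamma\cap U$. Hence $\lambda=\det B=\pm1$.

If the blocks $B$ were unbounded, then along some sequence with $\|B_n\|\to\infty$ the matrices $B_n/\|B_n\|$ would converge to a matrix $B_\infty$ of rank $1$. For $\varphi$ outside the row space of $B_\infty$, the rank-$2$ limit
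$$\lim_{n\to\infty}\frac{1}{\|B_n\|}\begin{pmatrix}\lambda_n&\|B_n\|\varphi\\0&B_n\end{pmatrix}=\begin{pmatrix}0&\varphi\\0&B_\infty\end{pmatrix}$$
would contradict \eqref{star}. So $\Gamma\subset UK=FCK$ for some compact set $K$. Every coset $F\gamma$ therefore meets the finite set $\Gamma\cap CK$. Together with Theorem \ref{horo}, this shows that {\em a regular subgroup of $\SL_3(\R)$ containing $\Z^2$ is virtually $\Z^2$.}
\end{rmk}

\end{document}
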